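# Compactly supported solutions of the Boussinesq equations up to the Obukhov–Corrsin threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every dimension $d\ge2$ we construct nontrivial weak solutions of the inviscid Boussinesq equations that are compactly supported in space and time, with velocity in $C^\alpha$ and temperature in $C^\beta$, whenever $\alpha<1/3$ and $\alpha+2\beta<1$. For each such $\alpha$ the range of $\beta$ is sharp up to the endpoint. The proof is a Newton–Nash iteration in which every operation is local. We also construct solutions with smooth pressure, and show that for $\alpha>3/5$ buoyancy forces rigidity strictly below the line $\alpha+2\beta=1$.

## 1. Introduction

Let $d\ge2$ and $g\in\mathbb R^d$. We study continuous distributional solutions on $\mathbb R\times\mathbb R^d$ of
$$
\partial_tv+\operatorname{div}(v\otimes v)+\nabla p=\theta g,\qquad \operatorname{div}v=0,\qquad \partial_t\theta+\operatorname{div}(\theta v)=0. \tag{1.1}
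$$
Hölder spaces refer to space-time unless stated otherwise.

### Known results

For $d=2$ and $g=e_2$, Tao and Zhang [TZ] constructed nontrivial compactly supported solutions with $v\in C^{1/28-}$, $\theta\in C^{1/25-}$ and $p\in C^{1-}$.

The best exponents known to us are due to Miao, Nie and Ye [MNY] on $\mathbb T^3$ and to Koley [K] on $\mathbb T^2$. They construct solutions that do not conserve the $L^p$ norms of $\theta$, where $v$ and $\theta$ have any common Hölder exponent below $1/3$. Their proofs adapt, respectively, Isett's gluing [I] and the Newton–Nash iteration of Giri and Radu [GR]. Both techniques solve nonlocal equations, and the resulting solutions are periodic in space.

For the Euler equations on $\mathbb R^3$, spatially localized constructions are due to Isett and Oh [IO] below $1/5$, and to Enciso, Peñafiel-Tomás and Peralta-Salas [EPP] below $1/3$.

The natural threshold for a $C^\beta$ scalar carried by a $C^\alpha$ velocity is the Obukhov–Corrsin line $\alpha+2\beta=1$; see [E, CCS]. For passive scalars on $\mathbb T^2$, Burczak, Székelyhidi and Wu [BSW] obtained anomalous dissipation throughout the range $\alpha<1/3$, $\alpha+2\beta<1$. Their velocity is not required to solve a momentum equation.

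### New results

**Theorem 1.** Let $0<\alpha<1/3$, $\beta>0$ and $\alpha+2\beta<1$. Let $\Omega\subset\mathbb R^{1+d}$ be open and nonempty. Then (1.1) has a solution, compactly supported in $\Omega$, with
$$
v\in C^\alpha,\qquad \theta\in C^\beta,\qquad p\in C^{2\alpha},\qquad v\not\equiv0,\quad\theta\not\equiv0 .
$$

This goes beyond [MNY, K] in two ways. The solutions have compact support in space, and the temperature exponent passes $1/3$, reaching every value below $1/2$ as $\alpha$ decreases. At the velocity exponent $1/28$ of [TZ], the temperature exponent $1/25$ is replaced by $27/56$. The case $g=0$, $d=2$ gives compactly supported planar Euler flows with any exponent below $1/3$, which also appears to be new.

**Theorem 2.** Let $0<\alpha,\beta<1$. Let $(v,p,\theta)$ be a compactly supported solution with $v\in L^\infty_tC^\alpha_x$ and $\theta\in L^\infty_tC^\beta_x$. Then $\theta\equiv0$ in each of the following cases:

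1. $\alpha+2\beta>1$;
2. $g\ne0$ and $(7+\alpha)\beta>(1-\alpha)(5-2\alpha)$.

Case 1 is the classical commutator argument [CET, E], and it shows that Theorem 1 is sharp in $\beta$. Case 2 is new. Its boundary meets the Obukhov–Corrsin line at the Bolgiano–Obukhov exponents $(3/5,1/5)$ and lies strictly below that line for $\alpha>3/5$. So some restriction on $\alpha$ is necessary in Theorem 1. We do not settle existence for $\alpha\ge1/3$ in the range left by Theorem 2, or at the endpoint $\beta=(1-\alpha)/2$ of Theorem 1.

The pressure in Theorem 1 is less regular than the pressure in [TZ]. The next result improves all three exponents of [TZ] simultaneously.

**Theorem 3.** Let $0<\gamma<1/(2d^2+2d+2)$; for $d=2$ this means $\gamma<1/14$. Then (1.1) has a solution, compactly supported in $\Omega$, with $v,\theta\in C^\gamma$ both nonzero and $p\in C^\infty$.

### Method

We work in the convex integration framework of De Lellis and Székelyhidi [DS], with transported phases as in [IO, IV]. From [GR], and its precursor [CL], we take the idea of using a linear correction to give different waves disjoint supports.

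In [GR] these supports are time intervals. Time slices are characteristic for the linearized equations, so the correction is nonlocal. We use thin *tilted* slabs in space-time. They are noncharacteristic, and the correction can be computed to any order by differential operators.

Travelling oscillations were used, with a nonlocal corrector, in [BV]. Separating supports by successive shifts is in the spirit of [DK, BMNV]. To reach unequal exponents, we shorten the lifetime of the waves by the ratio of the temperature and velocity amplitudes.

## 2. Tools

A *subsolution* is a smooth compactly supported tuple $(v,p,\theta,R,f)$, with $R$ a symmetric matrix field, such that
$$
\partial_tv+\operatorname{div}(v\otimes v)+\nabla p-\theta g=\operatorname{div}R,\qquad \operatorname{div}v=0,\qquad \partial_t\theta+\operatorname{div}(\theta v)=\operatorname{div}f .
$$
We write $x\odot y=x\otimes y+y\otimes x$. For a vector field $Y$, put
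$$
\mathcal SY=\nabla Y+(\nabla Y)^T-(\operatorname{div}Y)I,\qquad\text{so that}\qquad \operatorname{div}\mathcal SY=\Delta Y .
$$

Let $J=d(d+1)/2$. Choose $\eta_1,\dots,\eta_J\in\mathbb R^d$ such that the matrices $\eta_j\otimes\eta_j$ form a basis of the symmetric matrices. After a linear change of the $\eta_j$, we may assume $\sum_j\eta_j\otimes\eta_j=I$. Then there are smooth positive functions $\gamma_j$, defined near $I$, and linear forms $\Gamma_j$ on $\mathbb R^d$, such that
$$
M=\sum_j\gamma_j(M)^2\,\eta_j\otimes\eta_j,\qquad F=\sum_j\Gamma_j(F)\,\eta_j. \tag{2.1}
$$
Fix unit vectors $\xi_j\perp\eta_j$.

### 2.1 Frozen derivatives

For a constant $c\in\mathbb R^d$, let $D_c=\partial_t+c\cdot\nabla$. Given a velocity $v$ and numbers $\lambda,U>0$, the *seminorms of $(v,\lambda,U)$* are
$$
[F]_n=\sup_{z\in\mathbb R^{1+d}}\ \max_{0\le m\le n}\ \lambda^{-n}U^{-m}\,\big|D_c^m\nabla^{n-m}F(z)\big|_{c=v(z)} .
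$$
The value $c=v(z)$ is inserted after differentiating. Since
$$
D_{c'}=D_c+(c'-c)\cdot\nabla, \tag{2.2}
$$
changing $v$ by $O(U)$ changes each seminorm by at most a bounded factor.

We will rescale to the variables $(\lambda Ut,\lambda x)$ and divide $(v,p,\theta,R,f)$ by $(U,U^2,\Theta,U^2,U\Theta)$, for some $\Theta>0$. This maps subsolutions to subsolutions, replaces $g$ by $g\Theta/(\lambda U^2)$, and reduces the seminorms to the case $\lambda=U=1$.

### 2.2 Moving cells

Assume $\lambda=U=1$ and $[v]_1\lesssim1$. Let $0<\tau\le\ell$, with $\ell$ small. Enumerate the lattice $\tau\mathbb Z\times\ell\mathbb Z^d$ as $z_k=(t_k,x_k)$. Put $c_k=v(z_k)$, $D_k=D_{c_k}$, and
$$
s_k=\frac{t-t_k}{\tau},\qquad y_k=\frac{x-x_k-(t-t_k)c_k}{\ell},\qquad Q_k=\{|s_k|\le3,\ |y_k|_\infty\le3\}.
$$
In these coordinates, $\partial_{s_k}=\tau D_k$ and $\nabla_{y_k}=\ell\nabla$.

**Lemma 2.1.**

(a) Every point satisfies $|s_k|\le1$ and $|y_k|_\infty\le1$ for some $k$.

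(b) $|v-c_k|\lesssim\ell$ on $Q_k$.

(c) If $Q_k\cap Q_l\ne\emptyset$, then $s_l=s_k+\text{const}$ and $y_l=y_k+s_k\,b_{kl}+\text{const}$, where $b_{kl}$ is a constant vector of size $O(\tau)$. Each cell meets at most $N=N(d)$ cells, including itself.

*Proof.* (a) Given $(t,x)$, choose $t_k$ with $|t-t_k|\le\tau$. The map $H(\xi)=\xi+(t-t_k)v(t_k,\xi)$ is an $O(\tau)$-Lipschitz perturbation of the identity. It is therefore bijective and 2-Lipschitz for $|\cdot|_\infty$. Choose $x_k$ with $|x_k-H^{-1}(x)|_\infty\le\ell/2$. Then $\ell|y_k|_\infty=|x-H(x_k)|_\infty\le\ell$.

(b) By (2.2), $|D_kv|\lesssim1+|v-c_k|$. Along the segment from $z_k$ to a point of $Q_k$, parametrized by $[0,1]$, the derivative of $v$ is thus $O(\ell+\tau|v-c_k|)$. Apply Gronwall's inequality.

(c) We have $b_{kl}=(\tau/\ell)(c_k-c_l)$, which is $O(\tau)$ by (b). The additive constants are bounded because the cells share a point. So $z_l$ has bounded $(s_k,y_k)$-coordinates, and only boundedly many lattice points do. ∎

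Fix $\chi\in C_c^\infty((-2,2)^{1+d})$ equal to $1$ on $[-1,1]^{1+d}$, and put
$$
\chi_k=\chi(s_k,y_k)\Big(\sum_l\chi(s_l,y_l)^2\Big)^{-1/2},\qquad\text{so that}\qquad\sum_k\chi_k^2=1 .
$$
For small $\ell$, the diameter of a cell in the variables before rescaling is at most
$$
\mathfrak d=\lambda^{-1}+(1+\|v\|_\infty)(\lambda U)^{-1}. \tag{2.3}
$$

Given $K\ge1$, put $\kappa=K/\ell$ and $\omega=K/\tau$. For functions on $Q_k$, or on a part of it, we write:

- $F\in\mathcal A(r)$ if $|D_k^m\nabla^nF|\le C_{m,n}\,r\,\tau^{-m}\ell^{-n}$ for all $m,n\ge0$;
- $F\in\mathcal B(r)$ if $|D_k^m\nabla^nF|\le C_{m,n}\,r\,\omega^{m}\kappa^{n}$ for all $m,n\ge0$;
- $F\in\mathcal B_L(r)$ if the second bound holds for $m+n\le L$.

Here and below, constants may depend on $d$, the Hölder exponents and the number of derivatives. They never depend on the cell, the subsolution, or the large and small parameters.

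Sizes multiply under products. By Lemma 2.1(c), the classes agree on overlapping cells. In particular $\chi_k\in\mathcal A(1)$. Likewise, a sum over $k$ of functions in one of these classes, the $k$-th supported in $Q_k$, lies in the same class on every cell.

### 2.3 Waves

Let $\Sigma\subset\operatorname{supp}\chi_k$ be compact and let $\nu\ge\omega$. Let $\phi$ be a smooth real phase near $\Sigma$ with $\nabla\phi\in\mathcal B(1)$ and $|\nabla\phi|\ge1/2$. Define
$$
\mathcal W_\phi(r)=\{e^{i\nu\phi}F:\ F\in\mathcal B(r),\ \operatorname{supp}F\subset\Sigma\},\qquad G=-(\nu|\nabla\phi|)^{-2}.
$$
A spatial derivative costs a factor $\nu$ if it falls on the exponential, and $\kappa$ otherwise.

Let a real vector $W\in\mathcal B(a)$ and a real scalar $Z\in\mathcal B(b)$ be supported in $\Sigma$, with $W\cdot\nabla\phi=0$. The *wave generated by $(W,Z,\phi)$* is the complex pair
$$
w=\Delta Y,\quad\vartheta=\Delta\zeta,\qquad\text{where}\quad Y=(\Delta-\nabla\operatorname{div})(G^2We^{i\nu\phi}),\quad \zeta=GZe^{i\nu\phi}.
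$$
It is supported in $\Sigma$, and $\operatorname{div}w=0$. We have $Y\in\mathcal W_\phi(a\nu^{-2})$ and $\zeta\in\mathcal W_\phi(b\nu^{-2})$. Collecting the terms in which every derivative falls on the exponential gives
$$
w-We^{i\nu\phi}\in\mathcal W_\phi(a\kappa/\nu),\qquad \vartheta-Ze^{i\nu\phi}\in\mathcal W_\phi(b\kappa/\nu),\qquad w\cdot\nabla\phi\in\mathcal W_\phi(a\kappa/\nu). \tag{2.4}
$$

The next lemma inverts the divergence without enlarging supports.

**Lemma 2.2.** Let $S\in\mathcal W_\phi(1)$ be a symmetric matrix field or a vector field, with $\operatorname{div}S\in\mathcal W_\phi(r)$. Then there is a field $S'$ of the same type with
$$
\operatorname{div}S'=\operatorname{div}S,\qquad S'\in\mathcal W_\phi(r/\nu+\kappa^2/\nu^2).
$$

*Proof.* The operators $\mathcal TF=F-\Delta(GF)$ and $\mathcal T'F=F-G\Delta F$ both gain a factor $\kappa/\nu$ on $\mathcal W_\phi$. Put
$$
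H=\operatorname{div}\big(G(1+\mathcal T)S\big)\in\mathcal W_\phi(1/\nu).
$$
Then $\Delta H=\operatorname{div}S-\operatorname{div}\mathcal T^2S\in\mathcal W_\phi(r+\kappa^2/\nu)$. Hence
$$
H=(1+\mathcal T')G\Delta H+\mathcal T'^2H\in\mathcal W_\phi(r\nu^{-2}+\kappa^2\nu^{-3}).
$$
Take $S'=\mathcal SH+\mathcal T^2S$ in the matrix case, and $S'=\nabla H+\mathcal T^2S$ in the vector case. ∎

## 3. The iteration step

Fix $0<\alpha\le\beta$ with $\alpha+2\beta<1$. Put $\delta=\min\{\alpha,(1-\alpha-2\beta)/5\}$ and $L=\lceil1/\delta\rceil$. For a large number $\Lambda$, let
$$
a=\Lambda^{-\alpha},\qquad b=\Lambda^{-\beta},\qquad K=\Lambda^\delta .
$$
Then
$$
b\le a\le K^{-1},\qquad \Lambda ab^2\ge K^5,\qquad K^L\ge\Lambda. \tag{3.1}
$$

A subsolution has *level $(\lambda,U,\Theta)$* if $|g|\Theta\le\lambda U^2$ and, in the seminorms of $(v,\lambda,U)$,
$$
\begin{aligned}
&[v]_n\le U, &&[\theta]_n\le\Theta &&(1\le n\le L),\\
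&[R]_n\le a^2U^2, &&[f]_n\le abU\Theta &&(0\le n\le L).
\end{aligned}
$$

**Proposition 3.1.** Let $\Lambda$ be sufficiently large, depending only on $d,\alpha,\beta$. For every subsolution of level $(\lambda,U,\Theta)$ there is a subsolution $(v',p',\theta',R',f')$ of level $(\Lambda\lambda,aU,b\Theta)$ with the following properties. It coincides with the given subsolution at distance greater than $\mathfrak d$ from $\operatorname{supp}(R,f)$. In the seminorms $[\cdot]'_n$ of $(v',\Lambda\lambda,aU)$,
$$
[v'-v]'_n\lesssim aU,\qquad[\theta'-\theta]'_n\lesssim b\Theta,\qquad[p'-p]'_n\lesssim a^2U^2\qquad(n=0,1). \tag{3.2}
$$

*Proof.* Rescale so that $\lambda=U=\Theta=1$; then $|g|\le1$. We use the cells of §2.2 with
$$
\ell=\frac1K,\qquad\tau=\frac b{aK^2},\qquad\kappa=K^2,\qquad\omega=\frac{K^3a}b .
$$
Also put $\nu=\Lambda/K$ and $\varepsilon=ab/K$. From (3.1),
$$
\tau\le K^{-2},\qquad\kappa\le\omega\le a\varepsilon\nu,\qquad a\le b\omega,\qquad K^{-L}\le b\varepsilon,\qquad\kappa\varepsilon\le1. \tag{3.3}
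$$
We will produce new errors of sizes $a^2\varepsilon$ and $ab\varepsilon$.

From now on, $k$ runs over the finitely many cells that meet $\operatorname{supp}(R,f)$. Thus $\sum_k\chi_k^2=1$ on that set. Every change will be supported in these cells, which gives the support statement.

**Step 1. Taylor polynomials.** Let $V_k,T_k,R_k,f_k$ be the space-time Taylor polynomials of degree $L-1$ at $z_k$ of $v-c_k$, $\theta-\theta(z_k)$, $R$ and $f$. Then $\operatorname{div}V_k=0$. Put
$$
v_k^\flat=v-c_k-V_k,\qquad\theta_k^\flat=\theta-\theta(z_k)-T_k .
$$
By Lemma 2.1(b) and (2.2), the level bounds hold on $Q_k$, up to constants, with $D_k$ in place of $D_c$. Since $\tau\le\ell$, a derivative of order $n$ in $(s_k,y_k)$ carries a factor $\ell^n$. Taylor's theorem and $\ell^L\le b\varepsilon$ give
$$
\begin{gathered}
V_k,T_k\in\mathcal A(\ell),\qquad R_k\in\mathcal A(a^2),\qquad f_k\in\mathcal A(ab),\\
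v_k^\flat,\theta_k^\flat\in\mathcal B_L(b\varepsilon),\qquad R-R_k\in\mathcal B_L(a^2\varepsilon),\qquad f-f_k\in\mathcal B_L(ab\varepsilon).
\end{gathered} \tag{3.4}
$$
In particular, $|R_k|\le2a^2$ on $Q_k$. The perturbations will be built from the polynomials alone, so no derivatives are lost.

**Step 2. Decomposition of the errors.** We use the following fact, stated in the coordinates of a cell.

> **(T)** Let $\mathsf V\in\mathcal B(1/K)$ and $H\in\mathcal B(r)$. Then the solution of $(\partial_s+\mathsf V\cdot\nabla_y)F=H$, $F|_{s=0}=0$, lies in $\mathcal B(r)$. The same holds with $\mathcal A$ in place of $\mathcal B$ throughout.

Indeed, in the variable $Ky$ (respectively $y$), the velocity has bounded spatial derivatives of all orders, and $|s|\le3$. Integration along characteristics bounds the spatial derivatives of $F$, and the equation then bounds its $s$-derivatives. Characteristics move by $O(1/K)$ in $y$. So only a boundary layer of that width is lost from the cell, and this does not affect a neighbourhood of $\operatorname{supp}\chi_k$.

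Let $X_k$ solve $(D_k+V_k\cdot\nabla)X_k=0$ with $X_k(t_k,x)=x-x_k$, and let $P_k=\nabla X_k$ be its Jacobian matrix. Apply (T) to $X_k/\ell-y_k$, with $\mathsf V=-H=(\tau/\ell)V_k\in\mathcal A(\tau)$. This gives $P_k-I\in\mathcal A(\tau)$.

Put $\rho=C_0a^2$, with $C_0=C_0(d)$ large. Then $M_k=P_k(I-R_k/\rho)P_k^T$ stays in a fixed compact subset of the domain of the $\gamma_j$. Define
$$
A_{kj}=\chi_k\sqrt\rho\,\gamma_j(M_k)P_k^{-1}\eta_j\in\mathcal A(a),\qquad
B_{kj}=-\frac{\chi_k\,\Gamma_j(P_kf_k)}{\sqrt\rho\,\gamma_j(M_k)}\in\mathcal A(b).
$$
By (2.1),
$$
\sum_jA_{kj}\otimes A_{kj}=\chi_k^2(\rho I-R_k),\qquad\sum_jB_{kj}A_{kj}=-\chi_k^2f_k. \tag{3.5}
$$

**Step 3. Disjoint slabs.** Let $\psi_k=K(s_k+y_k\cdot e_1)$, so that $D_k\psi_k=\omega$ and $\nabla\psi_k=\kappa e_1$. By Lemma 2.1(c), on $Q_k\cap Q_l$ the difference $\psi_k-\psi_l$ is a constant plus $O(K\tau)$, and $K\tau\le1/K$.

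Put $r_0=1/(10NJ)$. Fix a smooth 1-periodic function $h$, supported within distance $r_0$ of $\mathbb Z$, with $\int_0^1h^2=1$. We choose shifts $o_{kj}\in\mathbb R/\mathbb Z$ one at a time, and put
$$
h_{kj}=h(\psi_k-o_{kj})\in\mathcal B(1),\qquad\Sigma_{kj}=\operatorname{supp}(\chi_kh_{kj}).
$$
When $o_{kj}$ is chosen, at most $NJ$ earlier sets meet $Q_k$. Avoiding one of them excludes an arc of shifts of length at most $4r_0+O(1/K)\le5r_0$. The excluded arcs have total length at most $1/2$. We can therefore make the sets $\Sigma_{kj}$ pairwise disjoint.

**Step 4. The local linear correction.** Fix $k$. Let $\mathcal O(r)\subset\mathcal B(r)$ be the class of sums of boundedly many terms $H(\psi_k)F$, where:

- $H$ is smooth and 1-periodic, has mean zero, and has derivatives bounded independently of the parameters;
- $F\in\mathcal A(r)$ is supported in $\operatorname{supp}\chi_k$.

This class is preserved by $\omega^{-1}D_k$, by $\kappa^{-1}\nabla$, and by multiplication by elements of $\mathcal A(1)$. Given such a representation, define termwise
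$$
(H(\psi_k)F)^\sharp=\omega^{-1}\kappa^{-2}H^{(-3)}(\psi_k)F,
$$
where $H^{(-3)}$ is the periodic third primitive with mean zero. Each derivative that falls on $F$ gains a factor $1/K$. Hence
$$
S\in\mathcal O(r)\quad\Longrightarrow\quad S-D_k\Delta S^\sharp\in\mathcal O(r/K). \tag{3.6}
$$

Let $S\in\mathcal O(ra^2)$ be a symmetric matrix field, represented with symmetric coefficients, and let $F\in\mathcal O(rab)$ be a vector field. Put
$$
u=(\Delta-\nabla\operatorname{div})\operatorname{div}S^\sharp,\qquad\pi=D_k\operatorname{div}\operatorname{div}S^\sharp,\qquad\sigma=\Delta\operatorname{div}F^\sharp .
$$
Then $\operatorname{div}u=0$. Since $\kappa/\omega=b/(aK)$,
$$
u\in\mathcal O(r\varepsilon),\qquad\pi\in\mathcal O(ra^2),\qquad\sigma\in\mathcal O(rb^2/K).
$$
Direct substitution gives
$$
\begin{aligned}
D_ku+\operatorname{div}(V_k\odot u)+\nabla\pi-\sigma g&=\operatorname{div}(S-S^+),\\
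D_k\sigma+\operatorname{div}(\sigma V_k+T_ku)&=\operatorname{div}(F-F^+),
\end{aligned} \tag{3.7}
$$
where
$$
\begin{aligned}
S^+&=S-D_k\Delta S^\sharp-V_k\odot u+\mathcal S(g\operatorname{div}F^\sharp),\\
F^+&=F-D_k\Delta F^\sharp-\sigma V_k-T_ku .
\end{aligned}
$$
The three products lie in $\mathcal O(rab/K^2)$, and the term containing $g$ lies in $\mathcal O(rab/\omega)$. Together with (3.6), this gives
$$
S^+\in\mathcal O(ra^2/K),\qquad F^+\in\mathcal O(rab/K).
$$

Apply this operation $L$ times, starting with $r=1$ and
$$
S_{k,0}=\sum_j(1-h_{kj}^2)A_{kj}\otimes A_{kj},\qquad F_{k,0}=\sum_j(1-h_{kj}^2)B_{kj}A_{kj}.
$$
These belong to the required classes because $1-h^2$ has mean zero. Let $u_k,\pi_k,\sigma_k$ be the sums of the resulting corrections. They satisfy (3.7) with right sides $\operatorname{div}(S_{k,0}-S_{k,L})$ and $\operatorname{div}(F_{k,0}-F_{k,L})$. By (3.3), $S_{k,L}\in\mathcal B(a^2\varepsilon)$ and $F_{k,L}\in\mathcal B(ab\varepsilon)$.

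From now on, let
$$
u=\sum_ku_k\in\mathcal B(\varepsilon),\qquad\sigma=\sum_k\sigma_k\in\mathcal B(b^2/K),\qquad p'=p+\sum_k(\pi_k-\rho\chi_k^2).
$$
Then $p'-p\in\mathcal B(a^2)$. Because $\operatorname{div}u_k=0$, we have $\partial_tu_k+\operatorname{div}(c_k\odot u_k)=D_ku_k$ and $\operatorname{div}(\theta(z_k)u_k)=0$. Using (3.5), we find that $(v+u,p',\theta+\sigma)$ is a subsolution with errors
$$
R_*=-\sum_{k,j}h_{kj}^2A_{kj}\otimes A_{kj}+E,\qquad f_*=-\sum_{k,j}h_{kj}^2B_{kj}A_{kj}+e, \tag{3.8}
$$
where
$$
\begin{aligned}
E&=u\otimes u+\sum_k\big[\chi_k^2(R-R_k)-S_{k,L}+v_k^\flat\odot u_k\big]\in\mathcal B_L(a^2\varepsilon),\\
e&=\sigma u+\sum_k\big[\chi_k^2(f-f_k)-F_{k,L}+\sigma_kv_k^\flat+\theta_k^\flat u_k\big]\in\mathcal B_L(ab\varepsilon).
\end{aligned}
$$

**Step 5. The waves.** Put $\tilde V_k=V_k+u$ and $\tilde T_k=T_k+\sigma$. By (3.3) and (3.4), these functions lie in $\mathcal B(\ell)$ and their gradients lie in $\mathcal B(1)$.

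Let $\tilde X_k$ solve $(D_k+\tilde V_k\cdot\nabla)\tilde X_k=0$ with the same initial data as $X_k$, and let $\tilde P_k=\nabla\tilde X_k$. Apply (T) to $(\tilde X_k-X_k)/\ell$, with
$$
\mathsf V=(\tau/\ell)\tilde V_k,\qquad H=-(\tau/\ell)P_ku\in\mathcal B(b^2/K^2).
$$
This gives $\tilde P_k-P_k\in\mathcal B(b^2/K)\subset\mathcal B(\varepsilon)$. Define
$$
\phi_{kj}=\xi_j\cdot\tilde X_k,\qquad W_{kj}=h_{kj}\tilde P_k^{-1}P_kA_{kj}\in\mathcal B(a),\qquad Z_{kj}=h_{kj}B_{kj}\in\mathcal B(b).
$$
The gradient $\nabla\phi_{kj}=\tilde P_k^T\xi_j$ lies in $\mathcal B(1)$ and has length at least $1/2$. It is orthogonal to $W_{kj}$, since $\xi_j\cdot\eta_j=0$. Also $W_{kj}-h_{kj}A_{kj}\in\mathcal B(a\varepsilon)$, so (3.8) yields
$$
R_*+\sum_{k,j}W_{kj}\otimes W_{kj}\in\mathcal B_L(a^2\varepsilon),\qquad f_*+\sum_{k,j}Z_{kj}W_{kj}\in\mathcal B_L(ab\varepsilon). \tag{3.9}
$$
Let $(w_{kj},\vartheta_{kj})$ be the wave generated by $(W_{kj},Z_{kj},\phi_{kj})$. It is supported in $\Sigma_{kj}$. Set
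$$
v'=v+u+\sqrt2\sum_{k,j}\operatorname{Re}w_{kj},\qquad\theta'=\theta+\sigma+\sqrt2\sum_{k,j}\operatorname{Re}\vartheta_{kj}.
$$

**Step 6. The new errors.** Distinct waves have disjoint supports, so we treat one wave and drop its indices. Adding it changes the left sides of the momentum and temperature equations by the real parts of
$$
\begin{aligned}
&\sqrt2\,I_1+\operatorname{div}(w\otimes w)+\operatorname{div}\big[w\otimes\bar w+\sqrt2\,v^\flat\odot w\big],\\
&\sqrt2\,I_2+\operatorname{div}(\vartheta w)+\operatorname{div}\big[\vartheta\bar w+\sqrt2\,(\vartheta v^\flat+\theta^\flat w)\big],
\end{aligned}
$$
where, with $\tilde D=D_k+\tilde V\cdot\nabla$,
$$
\begin{aligned}
I_1&=\tilde Dw+w\cdot\nabla\tilde V-\vartheta g=\operatorname{div}\big[\mathcal S(D_kY-\zeta g)+\tilde V\odot w\big],\\
I_2&=\tilde D\vartheta+w\cdot\nabla\tilde T=\operatorname{div}\big[\nabla D_k\zeta+\vartheta\tilde V+\tilde Tw\big].
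\end{aligned}
$$

*Linear terms.* Since $D_k\phi=-\tilde V\cdot\nabla\phi\in\mathcal B(1)$, the two brackets in the last display lie in $\mathcal W_\phi(1)$. Since $\tilde D\phi=0$, the operator $\tilde D$ costs only $\omega$. Therefore
$$
I_1\in\mathcal W_\phi(a\omega),\qquad I_2\in\mathcal W_\phi(b\omega+a)=\mathcal W_\phi(b\omega).
$$
By (3.3), $\omega/\nu\le a\varepsilon$ and $\kappa^2/\nu^2\le\varepsilon^2\le ab\varepsilon$. Lemma 2.2 thus writes $I_1$ as the divergence of a symmetric field in $\mathcal W_\phi(a^2\varepsilon)$, and $I_2$ as the divergence of a vector field in $\mathcal W_\phi(ab\varepsilon)$.

*Second harmonics.* By the last inclusion in (2.4),
$$
\operatorname{div}(w\otimes w)=w\cdot\nabla w\in\mathcal W_{2\phi}(a^2\kappa),\qquad\operatorname{div}(\vartheta w)=w\cdot\nabla\vartheta\in\mathcal W_{2\phi}(ab\kappa).
$$
Lemma 2.2 writes these as divergences of fields in $\mathcal W_{2\phi}(a^2\varepsilon)$ and $\mathcal W_{2\phi}(ab\varepsilon)$, the first symmetric.

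*Mean terms.* By (2.4),
$$
\operatorname{Re}(w\otimes\bar w)-W\otimes W\in\mathcal B(a^2\varepsilon),\qquad\operatorname{Re}(\vartheta\bar w)-ZW\in\mathcal B(ab\varepsilon).
$$
By (3.9), the mean terms cancel $R_*$ and $f_*$ up to errors of the desired sizes.

*Taylor remainders.* By (3.4), each product containing $v^\flat$ or $\theta^\flat$ equals $e^{i\nu\phi}$ times an element of $\mathcal B_L(ab\varepsilon)$.

We have obtained a subsolution $(v',p',\theta',R',f')$. On each cell, the five functions
$$
v'-v,\qquad\theta'-\theta,\qquad p'-p,\qquad R',\qquad f'
$$
are sums of boundedly many terms $\operatorname{Re}(e^{im\nu\phi_{kj}}F)$, with $m\in\{0,1,2\}$ and $F\in\mathcal B_L(r)$. The respective sizes are
$$
r=a,\qquad b,\qquad a^2,\qquad a^2\varepsilon,\qquad ab\varepsilon. \tag{3.10}
$$

**Step 7. The new seminorms.** We claim that each such term satisfies
$$
[e^{im\nu\phi}F]'_n\lesssim rK^{-n}\qquad(0\le n\le L). \tag{3.11}
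$$
Fix a point $z\in Q_k$ in its support, and put $c=v'(z)$. Then $|c-c_k|\lesssim\ell+a\lesssim1$. Let $\partial$ denote any of the constant-coefficient operators $(\nu a)^{-1}D_c$ and $\nu^{-1}\nabla$. By (2.2) and (3.3), each application of $\partial$ to an element of $\mathcal B$ or $\mathcal B_L$ gains a factor $\varepsilon$.

For the phase, we have
$$
\nabla\phi\in\mathcal B(1),\qquad D_c\phi=(c-c_k-\tilde V_k)\cdot\nabla\phi\in\mathcal B(1).
$$
Thus $\partial(\nu\phi)\in\mathcal B(1/a)$, and $|\partial^n(\nu\phi)|\lesssim\varepsilon^{n-1}/a\le1$ for $n\ge2$. At the point $z$ itself,
$$
c-c_k-\tilde V_k(z)=v_k^\flat(z)+(v'-v-u)(z)=O(a),
$$
so $|\partial(\nu\phi)(z)|\lesssim1$ as well. The chain and product rules now give $|\partial^n(e^{im\nu\phi}F)(z)|\lesssim r$. The normalized derivatives in $[\cdot]'_n$ are the operators $K^{-1}\partial$, so (3.11) follows.

For the old fields, (2.2) and $|v'-v|\lesssim1$ give
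$$
[v]'_n+[\theta]'_n\lesssim(\Lambda a)^{-n}\le b/K\qquad(1\le n\le L).
$$
Combining this with (3.10) and (3.11), we obtain (3.2) and
$$
\begin{aligned}
&[v']'_n\le Ca/K,&&[\theta']'_n\le Cb/K&&(1\le n\le L),\\
&[R']'_n\le Ca^3b/K,&&[f']'_n\le Ca^2b^2/K&&(0\le n\le L).
\end{aligned}
$$
Take $\Lambda$ so large that $K\ge C$. Since $b\le a$ and $|g|b\le\Lambda a^2$, the new subsolution has level $(\Lambda,a,b)$. ∎

## 4. Proof of Theorem 1

If $\beta<\alpha$, replace $\beta$ by $\alpha$; this is allowed because $3\alpha<1$. Fix $\Lambda$ as in Proposition 3.1.

**Proposition 4.1.** Let $(v_0,p_0,\theta_0,R_0,f_0)$ be a subsolution with $\|R_0\|_\infty\le m_1^2$ and $\|f_0\|_\infty\le m_1m_2$, where $m_1,m_2>0$. For every $r>0$ there is a solution $(v,\theta,p)\in C^\alpha\times C^\beta\times C^{2\alpha}$ of (1.1) that equals $(v_0,\theta_0,p_0)$ at distance greater than $r$ from $\operatorname{supp}(R_0,f_0)$. Moreover,
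$$
\|v-v_0\|_\infty\le Cm_1,\qquad\|\theta-\theta_0\|_\infty\le Cm_2,\qquad C=C(d,\alpha,\beta).
$$

*Proof.* Put $U_0=m_1/a$ and $\Theta_0=m_2/b$. Every seminorm of order $n\ge1$ tends to zero as $\lambda_0\to\infty$. So the subsolution has level $(\lambda_0,U_0,\Theta_0)$ for all large $\lambda_0$.

Proposition 3.1 gives subsolutions of levels $(\lambda_0\Lambda^q,U_0a^q,\Theta_0b^q)$ for all $q\ge0$. By (3.2), $(v_q,p_q,\theta_q)$ converges uniformly, with the stated bounds. Since $R_q,f_q\to0$ uniformly, the limit solves (1.1).

The velocities $v_q$ are bounded independently of $q$ and $\lambda_0$, and $\Lambda a>1$. The distances (2.3) therefore have sum $O(1/\lambda_0)$, which is less than $r$ for large $\lambda_0$.

Finally, $\partial_t=D_c-c\cdot\nabla$. So (3.2) gives, with constants now depending on the initial subsolution and on $\lambda_0$,
$$
\|v_{q+1}-v_q\|_\infty\lesssim\Lambda^{-q\alpha},\qquad\|\nabla_{t,x}(v_{q+1}-v_q)\|_\infty\lesssim\Lambda^{q(1-\alpha)} .
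$$
Since $\sum_q\Lambda^{-q\alpha}\min\{1,\Lambda^qs\}\lesssim s^\alpha$ for $s>0$, we get $v\in C^\alpha$. The same argument gives $\theta\in C^\beta$ and $p\in C^{2\alpha}$. ∎

To prove Theorem 1, take $\varphi\in C_c^\infty(\Omega)$ with $\|\varphi\|_\infty=1$, and put $\Phi=n^{-2}\varphi\cos(nx_1)$. Then
$$
v_0=0,\qquad p_0=0,\qquad\theta_0=\Delta\Phi,\qquad R_0=-\mathcal S(\Phi g),\qquad f_0=\nabla\partial_t\Phi \tag{4.1}
$$
is a subsolution. As $n\to\infty$, we have $\|\theta_0\|_\infty\to1$ and $R_0,f_0=O(1/n)$.

Apply Proposition 4.1 with $m_1=m_2=O(n^{-1/2})$, with $n$ large and $r$ small. The resulting solution is compactly supported in $\Omega$ and satisfies $\|\theta\|_\infty\ge1/2$. If $v$ vanished identically, then $\partial_t\theta=0$, and compact support would force $\theta\equiv0$. Hence $v\not\equiv0$. ∎

## 5. Proof of Theorem 3

Here we omit the linear correction. As in [TZ, IV], we remove one direction of the error at a time, using parallel waves with different frequencies. The gain over [TZ] comes from the moving cells.

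**Lemma 5.1.** Let $(v,p,\theta,R,f)$ be a subsolution, let $A,B\in C_c^\infty$ be scalar functions, and fix $j$. Suppose that $|g|\le\lambda U$ and, in the seminorms of $(v,\lambda,U)$,
$$
[v]_1+[\theta]_1+[A]_0+[A]_1+[B]_0+[B]_1\lesssim U .
$$
For every sufficiently small $\ell$ there is a subsolution
$$
(v',\ p,\ \theta',\ R+A^2\eta_j\otimes\eta_j+E,\ f+AB\eta_j+e)
$$
such that, in the seminorms of $(v',\lambda\ell^{-2},U)$,
$$
[v'-v]_n+[\theta'-\theta]_n\lesssim U,\qquad[E]_n+[e]_n\lesssim\ell U^2\qquad(n=0,1).
$$
All changes are supported within distance $\mathfrak d$ of $\operatorname{supp}(A,B)$.

*Proof.* Rescale with $\Theta=U$ so that $\lambda=U=1$. Use §2 with $\tau=\ell$, $K=1$ and $\nu=\ell^{-2}$. Then $\kappa=\omega=1/\ell$ and $\kappa/\nu=\ell$.

Choose integers $n_k\in\{1,\dots,N\}$ that differ on distinct intersecting cells. Let $(w_k,\vartheta_k)$ be the wave generated by
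$$
W_k=\chi_kA(z_k)\eta_j,\qquad Z_k=\chi_kB(z_k),\qquad\phi_k=n_k\,\xi_j\cdot(x-c_kt).
$$
Only finitely many of these waves are nonzero. Add $\sqrt2\sum_k\operatorname{Re}(w_k,\vartheta_k)$ to $(v,\theta)$. There are four kinds of new terms.

1. The terms $D_kw_k-\vartheta_kg=\operatorname{div}\mathcal S(D_kY_k-\zeta_kg)$ and $D_k\vartheta_k=\operatorname{div}\nabla D_k\zeta_k$ lie in $\mathcal W_{\phi_k}(1/\ell)$, because $D_k\phi_k=0$. By Lemma 2.2 they are divergences of fields in $\mathcal W_{\phi_k}(\ell)$.

2. The products $w_k\odot w_l$ and $\vartheta_kw_l$ have phase $\phi_k+\phi_l$. For $k\ne l$, the products $w_k\odot\bar w_l$ and $\vartheta_k\bar w_l$ have phase $\phi_k-\phi_l$. The gradients $(n_k\pm n_l)\xi_j$ are nonzero when the cells meet. Since $w_k\cdot\xi_j\in\mathcal W_{\phi_k}(\ell)$ by (2.4), the divergences of these products lie in $\mathcal W_{\phi_k\pm\phi_l}(1/\ell)$. Lemma 2.2 replaces the products by fields in $\mathcal W_{\phi_k\pm\phi_l}(\ell)$.

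3. The sums $\sum_k\operatorname{Re}(w_k\otimes\bar w_k)$ and $\sum_k\operatorname{Re}(\vartheta_k\bar w_k)$ equal $A^2\eta_j\otimes\eta_j$ and $AB\eta_j$ up to $O(\ell)$. This follows from (2.4), from $\sum_k\chi_k^2=1$, and from $|A-A(z_k)|+|B-B(z_k)|\lesssim\ell$ on $Q_k$.

4. The remaining fluxes $(v-c_k)\odot w_k$ and $\vartheta_k(v-c_k)+(\theta-\theta(z_k))w_k$ are $O(\ell)$.

If $z\in Q_k$ and $c=v'(z)$, then $|c-c_k|\lesssim1$. Hence one derivative $D_c$ or $\nabla$ costs $O(\nu)$ on an exponential, and $O(1/\ell)$ on every other factor. This gives the bounds for $n=1$. ∎

*Proof of Theorem 3.* After a translation, assume that the closed space-time ball $\overline{\mathbb B}_{2r}$ lies in $\Omega$. Put $r_q=(2-\frac1{q+1})r$. Choose cutoffs $0\le\varphi_q\le1$ that equal $1$ on $\mathbb B_{r_q}$, are supported in $\mathbb B_{(r_q+r_{q+1})/2}$, and satisfy $\|\varphi_q\|_{C^n}\le C_{n,r}(q+1)^{2n}$. Let
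$$
U_q=U_0(C_1\ell^{1/2})^q,\qquad\lambda_q=\lambda_0\,\ell^{-(2J+1)q},
$$
where $C_1$ is a large constant and $\ell$ is then taken small.

We construct subsolutions supported in $\mathbb B_{r_q}$ such that, in the seminorms of $(v_q,\lambda_q,U_q)$,
$$
[v_q]_1,\ [\theta_q]_1\le U_q,\qquad[R_q]_n,\ [f_q]_n\le U_q^2\quad(n=0,1). \tag{5.1}
$$
Start from (4.1), supported in $\mathbb B_r$, with $U_0^2=\max\{\|R_0\|_\infty,\|f_0\|_\infty\}$. The velocities will stay $O(U_0)$, and $\lambda_qU_q$ grows geometrically. So a sufficiently large $\lambda_0$ ensures (5.1) for $q=0$. It also ensures, for every $q$, that $|g|\le\lambda_qU_q$, that $[\varphi_q]_1\le1$, and that the supports grow by less than $(r_{q+1}-r_q)/2$ in the $J$ steps below.

Given (5.1), put $\rho_q=C_0U_q^2$ with $C_0=C_0(d)$ large, and
$$
A_j=\varphi_q\sqrt{\rho_q}\,\gamma_j(I-R_q/\rho_q),\qquad B_j=-\frac{\Gamma_j(f_q)}{\sqrt{\rho_q}\,\gamma_j(I-R_q/\rho_q)} .
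$$
Then $\sum_jA_j^2\eta_j\otimes\eta_j=\rho_q\varphi_q^2I-R_q$ and $\sum_jA_jB_j\eta_j=-f_q$.

Apply Lemma 5.1 for $j=1,\dots,J$ in turn, with $U=U_q$ and $\lambda=\lambda_q\ell^{-2(j-1)}$. Its hypotheses persist by (2.2), since the seminorms do not increase when $\lambda$ increases. Finally set
$$
p_{q+1}=p_q-\rho_q\varphi_q^2 .
$$
The remaining errors are the sums of the $J$ terms $E$ and of the $J$ terms $e$. In the seminorms of $(v_{q+1},\lambda_q\ell^{-2J},U_q)$,
$$
[v_{q+1}]_1+[\theta_{q+1}]_1\le CU_q,\qquad[R_{q+1}]_n+[f_{q+1}]_n\le C\ell U_q^2\quad(n=0,1),
$$
with $C=C(d)$. Since $U_{q+1}^2=C_1^2\ell U_q^2$ and $\lambda_{q+1}U_{q+1}^2=C_1^2\lambda_q\ell^{-2J}U_q^2$, this implies (5.1) for $q+1$ when $C_1$ is large.

The increments of $v_q$ and $\theta_q$ are $O(U_q)$ in $C^0$ and $O(\lambda_{q+1}U_q)$ in $C^1$. By interpolation they are summable in $C^\gamma$ whenever $C_1\ell^{1/2-(2J+1)\gamma}<1$. This holds for small $\ell$, because $\gamma<1/(4J+2)=1/(2d^2+2d+2)$.

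The series $p=-\sum_q\rho_q\varphi_q^2$ converges in every $C^n$, since $\rho_q$ decays geometrically and the derivatives of $\varphi_q$ grow polynomially in $q$. The limit solves (1.1). It is nontrivial when $U_0$ is small, exactly as in §4. ∎

## 6. Proof of Theorem 2

Fix a real even Schwartz kernel on $\mathbb R^d$ whose Fourier transform equals $1$ for $|\xi|\le1$ and vanishes for $|\xi|\ge2$. In this section, $F_r$ denotes spatial convolution with this kernel at scale $r\le1$. The symbol $\|\cdot\|$ denotes the norm of $L^2(\mathbb R^{1+d})$, and constants may depend on the solution.

With $\delta_yF=F(\cdot-y)-F$, the commutator $(FG)_r-F_rG_r$ equals the kernel average of $\delta_yF\,\delta_yG$ minus $(F-F_r)(G-G_r)$; see [CET]. Compact support and Bernstein's inequality therefore give
$$
\begin{gathered}
\|\nabla\theta_r\|\lesssim r^{\beta-1},\qquad\|\nabla v_r\|+\|\nabla v_r\|_\infty\lesssim r^{\alpha-1},\\
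\|\nabla^n((\theta v)_r-\theta_rv_r)\|\lesssim r^{\alpha+\beta-n},\qquad\|\nabla^n((v\otimes v)_r-v_r\otimes v_r)\|\lesssim r^{2\alpha-n}.
\end{gathered} \tag{6.1}
$$

Fix a time $T$. For a bounded divergence-free field $u$, put
$$
\Pi_r(u)=\int_{-\infty}^T\!\!\int(\theta u)_r\cdot\nabla\theta_r=\int_{-\infty}^T\!\!\int\theta\,u\cdot\nabla(\theta_r)_r .
$$
The temperature equation gives $\frac12\int\theta_r(T)^2\,dx=\Pi_r(v)$. So it suffices to prove that $\Pi_r(v)\to0$ as $r\to0$. Since $\int\theta_ru_r\cdot\nabla\theta_r\,dx=0$, the commutator identity gives
$$
|\Pi_r(u)|\lesssim\sup_t\,[u(t)]_{C^\gamma_x}\ r^{\gamma+2\beta-1}\qquad(0<\gamma\le1), \tag{6.2}
$$
where $\gamma=1$ refers to the Lipschitz seminorm. Taking $u=v$ and $\gamma=\alpha$ proves case 1.

Now suppose that case 2 holds and case 1 does not. Then $\alpha>3/5$ and $\beta<1/5$. Consequently $\mu=(2\alpha+\beta-1)/2$ satisfies $\beta<\mu<1$. Rotate the coordinates so that $g=|g|e_d$.

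**Horizontal derivatives of $\theta$.** Fix $j<d$. Put $D=\partial_t+v_r\cdot\nabla$ and $\varpi=\partial_jv_r^d-\partial_dv_r^j$. Differentiating the mollified equations and using (6.1), we get
$$
\big\|D\varpi-|g|\partial_j\theta_r\big\|\lesssim r^{2\alpha-2},\qquad\|D\partial_j\theta_r\|\lesssim r^{\alpha+\beta-2}.
$$
The space-time integral of $D(\varpi\,\partial_j\theta_r)$ vanishes. Hence
$$
|g|\,\|\partial_j\theta_r\|^2\lesssim r^{2\alpha-2}r^{\beta-1}+r^{\alpha-1}r^{\alpha+\beta-2},
$$
that is,
$$
\|\partial_j\theta_r\|\lesssim r^{\mu-1}\qquad(j<d). \tag{6.3}
$$

**The flux.** Let $r\le h\le1$. Write $v=v_h+\sum_su^s$, where $u^s=v_{s/2}-v_s$ and $s=h,h/2,h/4,\dots$ By (6.2) with $\gamma=1$,
$$
|\Pi_r(v_h)|\lesssim h^{\alpha-1}r^{2\beta}.
$$

The field $u^s$ is divergence free and has frequencies in $1/s\le|\xi|\le4/s$. Thus $u^s_j=\sum_k\partial_k\Psi_{jk}$, where $\Psi_{jk}=\Delta^{-1}(\partial_ku^s_j-\partial_ju^s_k)$ is antisymmetric and $\|\Psi\|_\infty\lesssim s^{1+\alpha}$.

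Put $\rho=\min\{r,s\}/6$. The function $u^s\cdot\nabla(\theta_r)_r$ has frequencies at most $1/\rho$, so the undifferentiated factor $\theta$ in $\Pi_r(u^s)$ may be replaced by $\theta_\rho$. Integration by parts gives
$$
\Pi_r(u^s)=-\sum_{j\ne k}\int_{-\infty}^T\!\!\int\Psi_{jk}\,\partial_k\theta_\rho\,\partial_j(\theta_r)_r .
$$
In each term at least one derivative is horizontal. By (6.1) and (6.3), and since $\rho\le r$ and $\mu>\beta$,
$$
|\Pi_r(u^s)|\lesssim s^{1+\alpha}\big(\rho^{\mu-1}r^{\beta-1}+\rho^{\beta-1}r^{\mu-1}\big)\lesssim s^{1+\alpha}\rho^{\beta-1}r^{\mu-1}.
$$
Summing over $s$, we obtain
$$
|\Pi_r(v)|\lesssim h^{\alpha-1}r^{2\beta}+h^{1+\alpha}r^{\beta+\mu-2}.
$$
Choose $h=r^{1-(\mu-\beta)/2}$, which lies in $[r,1]$ and makes the two terms equal. Then
$$
|\Pi_r(v)|\lesssim r^{\frac14[(7+\alpha)\beta-(1-\alpha)(5-2\alpha)]}\longrightarrow0 .
$$
Hence $\theta(T)=0$ for every $T$. ∎
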